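\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ul}{\underline}
\newcommand{\ulZ}{\ul{\Z}}
\newcommand{\bG}{\overline{G}}
\newcommand{\bH}{\overline{H}}
\newcommand{\PsiN}{\Psi_N^*}
\newcommand{\phiN}{\phi_N^*}
\newcommand{\EF}{\widetilde{E\mathcal{F}[N]}}
\newcommand{\rtarr}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Quaternionic slices via orbit spaces]{Slices of quaternionic Eilenberg-Mac~Lane spectra via orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guillou and Slone that obtains the higher slices of $\Sigma^n H_{Q_8}\ulZ$ by inflation from the Klein four group. The argument also proves their general slice inflation theorem, with two of its hypotheses removed.
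\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The slice filtration is a version of the Postnikov filtration for spectra with an action of a finite group $G$, in which regular representation spheres take the place of ordinary spheres. It originates in work of Dugger \cite{Dug} and was developed by Hill, Hopkins, and Ravenel \cite{HHR} for their solution of the Kervaire invariant problem. Already the integer suspensions of Eilenberg-Mac~Lane spectra have complicated slice towers. These have been studied for cyclic $p$-groups in \cite{Yar}, for the Klein four group $K_4$ in \cite{GY} and \cite{Slo}, and for the quaternion group $Q_8$ by Guillou and Slone in \cite{GS}.

The quaternionic case rests on a comparison between $G$ and a quotient $G/N$. Two functors take part in this comparison. The geometric inflation $\phiN$ multiplies slice levels by $|N|$, as conjectured by Hill \cite{Hill} and proved by Ullman \cite{Ull}. The $\ulZ$-module inflation $\PsiN$ (see \cite{Zeng} and \cite{GS}) takes $H_{G/N}\ulZ$ to $H_G\ulZ$. Guillou and Slone call a nontrivial, proper, normal subgroup $N$ a \emph{bottleneck} subgroup if each subgroup of $G$ contains $N$ or lies in $N$. Their main result \cite[Theorem~3.19]{GS} uses the two functors to describe the higher slices of $\Sigma^n H_G(\PsiN\ul{M})$ for such an $N$. For the center $Z$ of $Q_8$, it reads as follows.

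\begin{thm}[{\cite[Theorem~1.1]{GS}}]\label{IntroThm}
Fix $n\geq 0$. Above level $2n$, the odd slices of $\Sigma^n H_{Q_8}\ulZ$ vanish and the even ones are
\[
P^{2k}_{2k}\left(\Sigma^n H_{Q_8}\ulZ\right)\simeq \Psi_Z^* P^k_k\left(\Sigma^n H_{K_4}\ulZ\right)\simeq \phi_Z^* P^k_k\left(\Sigma^n H_{K_4}\ulZ\right),\qquad k>n.
\]
For every $k\geq n$, there is also an equivalence
\[
P^{2k}_n\left(\Sigma^n H_{Q_8}\ulZ\right)\simeq \Psi_Z^* P^k_n\left(\Sigma^n H_{K_4}\ulZ\right).
\]
\end{thm}

We derive both this theorem and its general form from one formula. For any normal subgroup $N$, any $H_{G/N}\ulZ$-module $X$, and any based $G$-CW complex $T$,
\[
[T,\PsiN X]^G_*\cong [T/N,X]^{G/N}_*.
\]
Taking $T$ to be an orbit computes the homotopy of $\PsiN X$. Taking $T$ to be a slice cell bounds the slices of $\PsiN X$ from above. These two cases suffice.

The plan of inflating the slice tower, recognizing the upper part as geometric, and bounding the lower part is that of \cite{GS}. So are the devices of testing $\PsiN$ on permutation modules and of splitting off the fixed part of a regular representation. The simplification is that the formula replaces the following steps of their proof.
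\begin{itemize}
\item To identify $\PsiN H_{G/N}\ul{M}$, they classify the groups having a bottleneck subgroup and then apply a theorem on the global dimension of $\ulZ$-modules from \cite{BSW}; see \cite[Propositions~3.6 and 3.14]{GS}.
\item To compare $\PsiN$ with $\phiN$, they compare the geometric fixed points of two ring spectra using the projection formula; see \cite[Propositions~3.8 and 3.18]{GS}.
\item To bound the lower part, they assume that $|N|$ is prime and that the bottom slice of $\Sigma^n H_{G/N}\ul{M}$ has the form $\Sigma^V H_{G/N}\ul{L}$. For Theorem~\ref{IntroThm}, the second assumption is supplied by the calculation of the bottom $K_4$-slices in \cite[Proposition~8.5]{Slo}.
\end{itemize}
In particular, no slice has to be computed in advance, and both assumptions in the last item disappear from the general theorem (Corollary~\ref{EMCor}). The explicit calculations of \cite{GS} in levels at most $2n$, and the resulting spectral sequences, are separate from this theorem and are not revisited here.

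The formula itself has well-known antecedents. For $N=G$ and $X=H\Z$, it is the classical identification of Bredon cohomology with constant coefficients as the cohomology of the orbit space, which enters the proof of the Gap Theorem in \cite{HHR}. Its algebraic counterpart, inflation of cohomological Mackey functors as precomposition with coinvariants, is described by Bouc and Stancu \cite[Section~2]{BS}. For cyclic $p$-groups, Basu and Ghosh \cite[Lemma~4.1]{BG} compute the homotopy of $H\ulZ$ in inflated gradings in a closely related way.

\subsection{Notation}

Throughout, $N$ is a normal subgroup of order $d$ in a finite group $G$. We write $q\colon G\rtarr \bG=G/N$ for the quotient map and $\bH=HN/N$ for the image of a subgroup $H$. The real regular representation of $H$ is $\rho_H$. Equivariant spectra are genuine, based $G$-CW complexes are identified with their suspension spectra, and $[A,Y]^G_s$ means $[\Sigma^sA,Y]^G$. Slices are the regular slices of \cite{Ull}. References to statements and proofs in \cite{GS} are to the arXiv version.

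\subsection{Organization}

Section~\ref{sec:background} collects standard facts on slices and inflation. In Section~\ref{sec:orbits}, we prove the orbit formula and deduce the general theorem. We specialize to $Q_8$ in Section~\ref{sec:Q8}, where we also give an application to the dihedral group of order $8$.

\section{Background}\label{sec:background}

\subsection{The slice filtration}\label{sec:slices}

A \emph{slice cell} of dimension $j|H|$ is a $G$-spectrum $G_+\wedge_H S^{j\rho_H}$. One writes $Y\geq m$ if $Y$ can be built from slice cells of dimension at least $m$ by homotopy colimits and extensions. One writes $Y\leq m$ if $[C,Y]^G_s=0$ for all $s\geq 0$ and all slice cells $C$ of dimension greater than $m$. The same vanishing then holds for every $C\geq m+1$. We use the following basic properties; see \cite[Sections~2--4]{Ull} and \cite[Section~4]{HHR}.
\begin{enumerate}
\item[(S1)] Each $Y$ lies in a cofiber sequence $P_{m+1}Y\rtarr Y\rtarr P^mY$ with $P_{m+1}Y\geq m+1$ and $P^mY\leq m$, and these two inequalities characterize the sequence. The slice $P^m_mY$ is the fiber of the unique map $P^mY\rtarr P^{m-1}Y$ under $Y$.
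\item[(S2)] The condition $Y\geq m$ is preserved by induction and by smashing with a connective spectrum. Also, $S^n\geq n$ for $n\geq 0$.
\item[(S3)] The slice tower commutes with restriction to subgroups. For the trivial group it is the Postnikov tower.
\end{enumerate}
We write $P^m_nY=P^mP_nY$, which is just $P^mY$ when $Y\geq n$.

The slice tower of an $H_G\ulZ$-module $Y$ is a tower of modules, as the statement of Theorem~\ref{IntroThm} presupposes. Indeed, the universal map from $Y$ to a module that is $\leq m$ is formed by repeatedly coning off maps from the modules $H_G\ulZ\wedge\Sigma^sC$, where $s\geq 0$ and $C$ is a slice cell of dimension greater than $m$. Its fiber is $\geq m+1$ by (S2), so it is the map $Y\rtarr P^mY$ by (S1).

\subsection{Inflation functors}

The ordinary inflation $q^*$ from $\bG$-spectra to $G$-spectra is symmetric monoidal and does not change underlying spectra. Its right adjoint $(-)^N$ satisfies $\pi_*^{\bH}(Y^N)=\pi^H_*Y$ for $H\supseteq N$.

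Let $\mathcal{F}[N]$ be the family of subgroups not containing $N$. Geometric inflation is defined by $\phiN A=\EF\wedge q^*A$. It is an equivalence onto the $G$-spectra concentrated over $N$, with inverse $(-)^N$ \cite[Section~II.9]{LMS}. We need this in the following form.
\begin{enumerate}
\item[(G1)] If $\pi_*^HY=0$ for all $H\not\supseteq N$, then $Y\simeq\phiN(Y^N)$.
\end{enumerate}
We also need one inclusion from \cite[Theorem~4-4]{Ull}.
\begin{enumerate}
\item[(G2)] If $A\geq m$ with $m>0$, then $\phiN A\geq dm$.
\end{enumerate}
To see this, it is enough to consider a slice cell $A=\bG_+\wedge_{\bH}S^{j\rho_{\bH}}$, where $H\supseteq N$ and $j|\bH|\geq m$. This is the space of $N$-fixed points of $C=G_+\wedge_HS^{j\rho_H}$. Hence $\phiN A\simeq\EF\wedge C$, which is $\geq dm$ by (S2).

Finally, since $(H_G\ulZ)^N\simeq H_{\bG}\ulZ$, the counit is a ring map $q^*H_{\bG}\ulZ\rtarr H_G\ulZ$. The $\ulZ$-module inflation of an $H_{\bG}\ulZ$-module $X$ is the extension of scalars
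\[
\PsiN X=H_G\ulZ\wedge_{q^*H_{\bG}\ulZ}q^*X.
\]
It comes with a natural map $\eta\colon q^*X\rtarr\PsiN X$. The functor $\PsiN$ is left adjoint to $(-)^N$ on module categories, so it preserves wedges and cofiber sequences. On Mackey functors, the same symbol denotes the left adjoint to the functor $q_*$ from $\ulZ$-modules for $G$ to $\ulZ$-modules for $\bG$, where $(q_*\ul{L})(\bH)=\ul{L}(H)$ for $H\supseteq N$. These are the functors of \cite[Section~3.4]{GS}.

\section{Inflation and orbit spaces}\label{sec:orbits}

The normal subgroup $N$ is arbitrary until Section~\ref{sec:bottleneck}.

\subsection{The orbit formula}

\begin{prop}\label{OrbitFormula}
Let $X$ be an $H_{\bG}\ulZ$-module and $T$ a based $G$-CW complex. Then the composite
\[
\theta\colon [T/N,X]^{\bG}_*\xrightarrow{\ q^*\ }[T/N,q^*X]^G_*\rtarr[T,\PsiN X]^G_*
\]
is an isomorphism, where the second map is induced by $T\rtarr T/N$ and $\eta$.
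\end{prop}

\begin{proof}
Both sides are cohomology theories in $T$, so we may take $T=G/H_+$. Then $\theta$ is a natural map $\pi_*^{\bH}X\rtarr\pi_*^H\PsiN X$. Both of these functors of $X$ take wedges to sums and cofiber sequences to long exact sequences. We may therefore take $X$ to be one of the generators $B_+\wedge H_{\bG}\ulZ$ of the module category, where $B$ is a finite $\bG$-set. In this case $\PsiN X=B_+\wedge H_G\ulZ$, and both sides are concentrated in degree zero, where $\theta$ is a map
\[
\Z[B]^{\bH}\rtarr\Z[B]^H.
\]
For $H=e$ this is the identity of $\Z[B]$, since the ring map $q^*H_{\bG}\ulZ\rtarr H_G\ulZ$ is the identity on underlying homotopy. For general $H$, restriction to the trivial group embeds the two sides as the same subgroup of $\Z[B]$, and $\theta$ commutes with restriction by naturality in $T$.
\end{proof}

\begin{cor}\label{Homotopy}
Let $\ul{M}$ be a $\ulZ$-module for $\bG$, and let $X$ be an $H_{\bG}\ulZ$-module.
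\begin{enumerate}
\item There is an equivalence $\PsiN H_{\bG}\ul{M}\simeq H_G(\PsiN\ul{M})$.
\item If $\pi_*^{\bH}X=0$ for all $H\not\supseteq N$, then $\PsiN X\simeq\phiN X$.
\end{enumerate}
\end{cor}

\begin{proof}
Both parts come from the case $T=G/H_+$, namely $\pi_*^H\PsiN X\cong\pi_*^{\bH}X$.

(1) This isomorphism shows that $\PsiN H_{\bG}\ul{M}$ is an Eilenberg-Mac~Lane module $H_G\ul{M}'$. Mapping it to another such module $H_G\ul{L}$ and using the adjunction gives $\Hom(\ul{M}',\ul{L})\cong\Hom(\ul{M},q_*\ul{L})$, naturally in $\ul{L}$. Thus $\ul{M}'\cong\PsiN\ul{M}$.

(2) For $H\not\supseteq N$ the isomorphism gives $\pi_*^H\PsiN X=0$. For $H\supseteq N$ it says that the adjoint $X\rtarr(\PsiN X)^N$ of $\eta$ is an equivalence. Now apply (G1).
\end{proof}

\subsection{Orbit spaces of slice cells}

\begin{prop}\label{UpperBound}
Let $k\geq 0$. If an $H_{\bG}\ulZ$-module $X$ is $\leq k$, then $\PsiN X\leq dk$.
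\end{prop}

\begin{proof}
Let $C=G_+\wedge_HS^{j\rho_H}$ with $j|H|>dk$. Then $j>0$, so $C$ is a space. Put $J=H\cap N$, so that $H/J\cong\bH$. Splitting off the $J$-fixed vectors gives $j\rho_H\cong j\rho_{\bH}\oplus U$, and hence
\[
C/N\cong\bG_+\wedge_{\bH}\left(S^{j\rho_{\bH}}\wedge (S^U/J)\right).
\]
By (S2), this is $\geq j|\bH|$. Since $j|\bH|\geq j|H|/d>k$, Proposition~\ref{OrbitFormula} gives
\[
[C,\PsiN X]^G_s\cong[C/N,X]^{\bG}_s=0\qquad\text{for } s\geq 0.\qedhere
\]
\end{proof}

\subsection{Bottleneck subgroups}\label{sec:bottleneck}

In our notation, the bottleneck condition says that $\bH$ is trivial whenever $H\not\supseteq N$.

\begin{thm}\label{MainThm}
Suppose that $N\unlhd G$ is a bottleneck subgroup of order $d$. Let $n\geq 0$, and let $X$ be an $H_{\bG}\ulZ$-module whose underlying spectrum has no homotopy above degree $n$. Then
\[
P^m(\PsiN X)\simeq\PsiN P^kX\qquad\text{for } k\geq n \text{ and } dk\leq m<d(k+1).
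\]
Above level $dn$, the slices of $\PsiN X$ vanish in levels not divisible by $d$, and
\[
P^{dk}_{dk}(\PsiN X)\simeq\PsiN P^k_kX\simeq\phiN P^k_kX\qquad\text{for } k>n.
\]
\end{thm}

\begin{proof}
For $k>n$, the modules $P_kX$ and $P^k_kX$ have contractible underlying spectra by (S3). As $N$ is a bottleneck subgroup, they satisfy the hypothesis of Corollary~\ref{Homotopy}(2), so $\PsiN$ and $\phiN$ agree on them.

Now let $k\geq n$ and consider the cofiber sequence
\[
\PsiN P_{k+1}X\rtarr\PsiN X\rtarr\PsiN P^kX.
\]
The left term is $\phiN P_{k+1}X$, which is $\geq d(k+1)$ by (G2). The right term is $\leq dk$ by Proposition~\ref{UpperBound}. By (S1), the second map is therefore $\PsiN X\rtarr P^m(\PsiN X)$ for every $m$ with $dk\leq m<d(k+1)$.

It follows that, for $m>dn$, the map $P^m(\PsiN X)\rtarr P^{m-1}(\PsiN X)$ is an equivalence if $d$ does not divide $m$. If $m=dk$, it is obtained by applying $\PsiN$ to $P^kX\rtarr P^{k-1}X$, and so has fiber $\PsiN P^k_kX$.
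\end{proof}

The next statement is \cite[Theorem~3.19]{GS}, without the conditions on the order of $N$ and on the bottom slice.

\begin{cor}\label{EMCor}
Suppose that $N\unlhd G$ is a bottleneck subgroup of order $d$. Let $n\geq 0$, and let $\ul{M}$ be any $\ulZ$-module for $\bG$. Above level $dn$, the only possibly nontrivial slices of $\Sigma^nH_G(\PsiN\ul{M})$ are
\[
P^{dk}_{dk}\left(\Sigma^nH_G(\PsiN\ul{M})\right)\simeq\PsiN P^k_k\left(\Sigma^nH_{\bG}\ul{M}\right)\simeq\phiN P^k_k\left(\Sigma^nH_{\bG}\ul{M}\right),\qquad k>n.
\]
For every $k\geq n$, there is also an equivalence
\[
P^{dk}_n\left(\Sigma^nH_G(\PsiN\ul{M})\right)\simeq\PsiN P^k_n\left(\Sigma^nH_{\bG}\ul{M}\right).
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{MainThm} to $X=\Sigma^nH_{\bG}\ul{M}$. By Corollary~\ref{Homotopy}(1), we have $\PsiN X\simeq\Sigma^nH_G(\PsiN\ul{M})$. Both $X$ and $\PsiN X$ are $\geq n$ by (S2), so $P^m_n$ agrees with $P^m$ on each of them.
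\end{proof}

\begin{rmk}\label{General}
The hypotheses on $N$ and $X$ in Theorem~\ref{MainThm} enter only in the first paragraph of the proof. By (S3), the theorem thus holds for any normal subgroup $N$, provided that the restriction of $X$ to $\bH$ is $\leq n$ for every $H\not\supseteq N$.
\end{rmk}

\section{$Q_8$-slices and $D_8$-slices}\label{sec:Q8}

\begin{proof}[Proof of Theorem~\ref{IntroThm}]
Every nontrivial subgroup of $Q_8$ contains $Z=\{\pm1\}$. So $Z$ is a bottleneck subgroup of order $2$, with quotient $K_4$. By definition $\Psi_Z^*H_{K_4}\ulZ\simeq H_{Q_8}\ulZ$, and hence $\Psi_Z^*\ulZ\cong\ulZ$ by Corollary~\ref{Homotopy}(1). The theorem is now the case $\ul{M}=\ulZ$ of Corollary~\ref{EMCor}.
\end{proof}

We end with a group that has no bottleneck subgroup.

\begin{eg}
Let $G=D_8$ be dihedral of order $8$ and let $N$ be its center, so that again $\bG\cong K_4$. A subgroup $H$ not containing $N$ has order at most $2$. For $r\geq 0$, a slice cell for $\bH$ of dimension greater than $2r$ is then $r$-connected, so $\Sigma^rH_{\bH}\ulZ\leq 2r$. Remark~\ref{General} therefore applies to $X=\Sigma^rH_{K_4}\ulZ$ with $n=2r$. It shows that $\Sigma^rH_{D_8}\ulZ$ has no odd slices above level $4r$, and that
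\[
P^{2k}_{2k}\left(\Sigma^rH_{D_8}\ulZ\right)\simeq\phiN P^k_k\left(\Sigma^rH_{K_4}\ulZ\right)\qquad\text{for } k>2r.
\]
The slices on the right are listed in \cite[Section~8]{Slo}.
\end{eg}

\end{document}
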